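\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Exact and asymptotic enumeration of binary words avoiding $xxx^R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_n$ count the binary words of length $n$ in which no non-empty factor has the form $xxx^R$. Currie and Rampersad showed that $a_n$ grows faster than every polynomial and more slowly than every exponential. We give a bijective description of these words, an explicit generating function for $a_n$, and an asymptotic formula that determines $a_n$ up to a factor $1+o(1)$. In particular, $a_n=n^{(c+o(1))\lg n}$ with $c=1/(6\lg\varphi)=0.2400\ldots$, where $\varphi$ is the golden ratio and $\lg$ is the base-$2$ logarithm. This corrects the published value $c=1$.
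\end{abstract}

\maketitle

\section{Introduction}

A word \emph{avoids} $xxx^R$ if none of its factors consists of two copies of a non-empty word $x$ followed by the reversal $x^R$ of $x$. Thus $01010101$ avoids $xxx^R$, while $1\,001\,001\,100$ does not. Our subject is the number $a_n$ of binary words of length $n$ that avoid this pattern, which is sequence A241903 of \cite{oeis}.

Du, Mousavi, Schaeffer, and Shallit \cite{DMSS} proved that an aperiodic binary word, the Rote--Fibonacci word, avoids $xxx^R$. In their Open Problem~49 they asked how many binary words of length $n$ avoid the pattern, and whether this number is polynomial or exponential in $n$. Currie and Rampersad \cite{CR} showed that it is neither, by means of a structure theorem in the spirit of the one that Restivo and Salemi \cite{RS} gave for overlap-free words. They later found intermediate growth for the pattern $xx^Rx$ as well, and for that pattern they characterized the avoiding words exactly \cite{CR2}.

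For $xxx^R$, the structure theorem of \cite{CR} is a necessary condition only. It leaves words of bounded length unspecified at each of about $\log n$ levels, and so loses a polynomial factor in the count. The upper and lower bounds stated in the journal version of \cite{CR} both have the form $n^{\lg n+o(\lg n)}$, and we know of no later improvement.

Our main result is a structure theorem that is both necessary and sufficient, and in which every word has exactly one parse (Theorem~\ref{structure}). It yields the generating function of $a_n$ (Theorem~\ref{exact}) and then an asymptotic formula (Theorem~\ref{asymptotic}). To state the formula, put
\[
\varphi=\frac{1+\sqrt5}{2},\qquad \rho=\varphi^3,\qquad
\lambda=\frac{13+\sqrt{161}}{2},\qquad
\eta=\log_\rho(3\sqrt5\,\lambda)-\frac76=1.9201\ldots.
\]
Then
\begin{equation}\label{main}
a_n\sim \Omega(\nu)\,\frac{n^{1/\ln\rho}\,\rho^{\nu^2/2+\eta\nu}}{\sqrt{\nu}},
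\qquad\text{where }\nu=\log_\rho\frac{n}{\log_\rho n}.
\end{equation}
Here $\Omega$ is a positive continuous function of period $1$, given by the series \eqref{Omega} below. We do not decide whether $\Omega$ is non-constant. As a by-product, we prove a conjecture of Du et al.\ on critical exponents (Theorem~\ref{powers}).

Formula \eqref{main} implies that
\[
a_n=n^{(c+o(1))\lg n},\qquad c=\frac1{6\lg\varphi}=0.2400\ldots,
\]
so the lower bound of \cite{CR} does not hold as stated. In the arXiv version of that paper, the discrepancy comes from the way a theorem of Mahler \cite{Mah} is quoted. The logarithm of the number of partitions of $n$ into powers of $r$ is asymptotic to $(\ln n)^2/(2\ln r)$, so the comparisons made there with $r=8$ and $r=2$ give the constants $1/6$ and $1/2$. The conclusion that the growth is intermediate is unaffected. Moreover, the partitions into every third Fibonacci number that appear in \cite{CR} just before these comparisons already lead to the right value of $c$.

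Several of our tools have precedents. Taking differences modulo $2$ is Rote's way of relating his words to Sturmian words \cite{Rot}. The cube of the Fibonacci morphism, and the periodic tails that cause the intermediate growth, appear in \cite{CR}. Carpi \cite{Car} and Cassaigne \cite{Cas} counted overlap-free words by keeping a finite amount of information about the ends of a word, and we do the same. The shape of \eqref{main} and the use of a saddle point go back to de Bruijn's refinement \cite{dB} of Mahler's theorem; see \cite{CKL} for partitions into Fibonacci numbers. Our proofs do not rely on the results of these papers.

\section{Differences of words avoiding $xxx^R$}

For a non-empty binary word $z=z_1\cdots z_n$, define
\[
\Delta(z)=(z_1+z_2)(z_2+z_3)\cdots(z_{n-1}+z_n),
\]
with sums taken modulo $2$. The word $z$ is determined by $z_1$ and $\Delta(z)$. For $c\in\{0,1\}$, say that a word has {\bf type $c$} if it equals
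\[
u\,c\,u\,0\,u^R
\]
for some word $u$, possibly empty, such that $|uc|_1$ is even. Here $|v|_a$ is the number of occurrences of the letter $a$ in $v$. For example, $00$ and $(10)^51$ have type $0$, and both words of
\[
\cB=\{11101,\ 01101010\}
\]
have type $1$.

\begin{lemma}\label{difference}
A non-empty binary word $z$ avoids $xxx^R$ if and only if $\Delta(z)$ has no factor of type $0$ or $1$.
\end{lemma}
\begin{proof}
We have $\Delta(xxx^R)=ucu0u^R$, where $u=\Delta(x)$ and $c$ is the sum of the first and last letters of $x$. Thus $c\equiv|u|_1\pmod 2$. Conversely, suppose that $\Delta(z')=ucu0u^R$ with $|uc|_1$ even, and let $x$ be the prefix of $z'$ of length $|u|+1$. Then $z'$ and $xxx^R$ have the same first letter and the same image under $\Delta$, so they are equal.
\end{proof}

\begin{lemma}\label{type1}
Every word of type $1$ has a factor that is of type $0$ or lies in $\cB$.
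\end{lemma}
\begin{proof}
Suppose that $t=u1u0u^R$, with $|u|_1$ odd, has no such factor. Since $00$ is not a factor of $t$, the word $u$ ends in $1$. A run of three or more $1$'s in $u1u$ would be followed in $t$ by $01$, giving $11101$. Hence $u$ begins with $0$ and ends in $01$.

If $u=01$, then $t=01101010\in\cB$. The only other candidate of length at most $4$ is $u=0101$, which has the wrong parity. Thus $|u|\ge5$. As $u$ contains neither $00$ nor $11101$, it ends in $01101$ or $10101$. Then $u0u^R$ contains $01101010$ or $(10)^51$, respectively, which is a contradiction.
\end{proof}

To get an exact recursion, we allow factors of type $1$ at the ends of a word. For $\alpha,\beta\in\{0,1\}$, let $\cD_{\alpha\beta}$ be the set of non-empty binary words $d$ such that
\begin{enumerate}
\item[(D1)] $d$ has no factor of type $0$;
\item[(D2)] every occurrence in $d$ of a word of type $1$ is either a prefix of $d$, with $\alpha=1$, or a suffix of $d$, with $\beta=1$.
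\end{enumerate}
By Lemma~\ref{type1}, we get the same set if we replace (D2) by
\begin{enumerate}
\item[(D3)] every occurrence in $d$ of a word of $\cB$ is either a prefix of $d$, with $\alpha=1$, or a suffix of $d$, with $\beta=1$.
\end{enumerate}
By Lemma~\ref{difference}, for $n\ge2$ the set $\cD_{00}$ contains exactly $a_n/2$ words of length $n-1$.

\section{Blocks and gaps}

A {\bf block} of a binary word is a maximal run of $1$'s of length at least $2$. A {\bf gap} is the factor lying between two consecutive blocks. Let $h_i$ be the prefix of $0101\cdots$ of length $i$. A word with $k\ge1$ blocks $b_1,\dots,b_k$ contains neither $00$ nor $(10)^51$ if and only if it has the form
\begin{equation}\label{form}
h_i^R\,b_1g_1b_2\cdots g_{k-1}b_k\,h_j,\qquad
0\le i,j\le 9,\quad g_1,\dots,g_{k-1}\in\{h_1,h_3,h_5,h_7\}.
\end{equation}
We call the gaps $h_1=0$ and $h_3=010$ {\bf short}, and the gaps $h_5$ and $h_7$ {\bf long}.

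\begin{lemma}\label{three}
Let $t=u0u0u^R$, with $|u|_1$ even, contain neither $00$ nor $(10)^51$. Then $u$ begins and ends with $1$ and contains $11$. In particular, $t$ has at least three blocks.
\end{lemma}
\begin{proof}
Since $t$ does not contain $00$, the word $u$ is non-empty and begins and ends with $1$. If $u$ does not contain $11$, then $u=(10)^j1$ with $j$ odd, and $t=(10)^{3j+2}1$ contains $(10)^51$.
\end{proof}

Define the morphism $\sigma$ and the map $K$ by
\[
\sigma(0)=110,\qquad \sigma(1)=11010,\qquad K(w)=\sigma(w)11.
\]
All blocks of $K(w)$ equal $11$, and its gaps spell out $w$, with gap $0$ for the letter $0$ and gap $010$ for the letter $1$. Consequently $K(w^R)=K(w)^R$ and $|K(w)|_1\equiv|w|_1\pmod2$, and
\begin{align}
K(v0v0v^R)&=u0u0u^R\quad\text{for }u=K(v),\label{lift0}\\
10\,K(v1v0v^R)\,01&=u0u0u^R\quad\text{for }u=10K(v).\label{lift1}
\end{align}

The following sets will supply the words to the left and right of $K(w)$:
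\begin{align*}
\cL_{00}&=\{h_2^R,h_3^R,\dots,h_9^R\}\cup 11\{h_5,h_7\}, & \cL_{01}&=\{\epsilon,0\},\\
\cL_{10}&=\cL_{00}\cup\{011,111\}\{h_5,h_7\}, & \cL_{11}&=\{\epsilon,0,1\},\\
\cR_{00}&=\{h_2,h_3,h_4\}, & \cR_{01}&=1^*\{\epsilon,0\},\\
\cR_{10}&=\{h_2,h_3,h_4,h_5\}, & \cR_{11}&=\cR_{01}\cup 1^+01.
\end{align*}
Write $\cL_\alpha=\cL_{\alpha0}\cup\cL_{\alpha1}$ and $\cR_\beta=\cR_{\beta0}\cup\cR_{\beta1}$. A word of $\cL_{\alpha\gamma}$ ends in $10$ exactly when $\gamma=0$, and a word of $\cR_{\beta\delta}$ begins with $01$ exactly when $\delta=0$. In particular, both unions are disjoint.

\begin{lemma}\label{key}
Let $d=\ell K(w)r$, where $w\ne\epsilon$, $\ell\in\cL_{\alpha\gamma}$ and $r\in\cR_{\beta\delta}$. Then $d$ satisfies {\rm(D1)} if and only if $w\in\cD_{\gamma\delta}$.
\end{lemma}
\begin{proof}
The word $d$ has the form \eqref{form}. Every block other than the first and the last equals $11$. Only the first gap can be long, and if it is long, at most three letters precede it. The short gaps of $d$ are the gaps of $K(w)$.

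An occurrence of a word $y$ in $w$ gives an occurrence of $K(y)$ in $d$. This occurrence is preceded by $10$ unless $y$ occurs as a prefix of $w$ and $\gamma=1$, in which case it is not. Likewise, it is followed by $01$ except when $y$ occurs as a suffix of $w$ and $\delta=1$. Thus if $w\notin\cD_{\gamma\delta}$, then \eqref{lift0} or \eqref{lift1} exhibits a factor of $d$ of type $0$.

Conversely, suppose that $t=u0u0u^R$ is a factor of $d$, with $|u|_1$ even. By Lemma~\ref{three} we can write $u=pu's$, where $u'$ extends from the first block of $u$ to the last, $p\in(10)^*$ and $s\in(01)^*$. Every gap of $t$ is a gap of $d$.

The middle copy of $u'$ has a block of $d$ on each side of it. Therefore its blocks equal $11$ and its gaps are short, so $u'=K(v)$ for some word $v$. The gap $s0s^R$ that follows this copy is also short, so $s=\epsilon$. The gap that precedes this copy is then $0p$. If that gap were long, at least $|u|\ge|p|+2\ge6$ letters of $d$ would precede it, which is impossible. Hence $p=\epsilon$ or $p=10$, and all gaps of $t$ are short.

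If $p=\epsilon$, then $t=K(v0v0v^R)$ with $|v|_1$ even. Reading off the gaps, we find the type $0$ factor $v0v0v^R$ in $w$. If $p=10$, then $t=10K(y)01$, where $y=v1v0v^R$ and $|v|_1$ is odd. Reading off the gaps gives an occurrence in $w$ of the type $1$ word $y$, whose image in $d$ is preceded by $10$ and followed by $01$. So this occurrence is neither a prefix with $\gamma=1$ nor a suffix with $\delta=1$. In both cases $w\notin\cD_{\gamma\delta}$.
\end{proof}

\section{Parsing words of $\cD_{\alpha\beta}$ using $K$}

We now consider condition (D3). Say that an occurrence of a word of $\cB$ in $d$ {\bf belongs} to the block that contains its second and third letters. At most one occurrence belongs to a given block $b$, and there is one exactly when
\begin{enumerate}
\item[(i)] $|b|\ge3$ and $b$ is followed by $01$, or
\item[(ii)] $|b|=2$, and $b$ is preceded by $0$ and followed by $01010$.
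\end{enumerate}

\begin{lemma}\label{ends}
Let $d$ have the form \eqref{form}, with $k\ge2$. Then $d$ satisfies {\rm(D3)} if and only if $d=\ell K(w)r$ for some $\ell\in\cL_\alpha$, $w\in\{0,1\}^*$ and $r\in\cR_\beta$.
\end{lemma}
\begin{proof}
An occurrence of a word of $\cB$ can be a prefix of $d$ only if it belongs to $b_1$, and a suffix only if it belongs to $b_k$. For $m<k$, the block $b_m$ is followed by $01$, and it is followed by $01010$ exactly when $g_m$ is long. By (i) and (ii), condition (D3) is therefore equivalent to the following four conditions together.
\begin{itemize}
\item If $g_1$ is short, then either $b_1=11$, or $\alpha=1$ and $h_i^Rb_1=111$.
\item If $g_1$ is long, then either $h_i^Rb_1=11$, or $\alpha=1$ and $h_i^Rb_1\in\{011,111\}$.
\item For $1<m<k$, we have $b_m=11$, and $g_m$ is short.
\item Either $b_k=11$ and $j\le4+\beta$, or $|b_k|\ge3$ and $j\le1+\beta$.
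\end{itemize}
The first condition corresponds to $\ell=h_i^R$ or $\ell=1$, and the second to $\ell=h_i^Rb_1g_1$. The words $\ell$ arising in this way are exactly those of $\cL_\alpha$. The last condition says that $b_kh_j=11r$ with $r\in\cR_\beta$. The third says that the factor between $\ell$ and $r$ has the form $K(w)$.
\end{proof}

Let $\cE_{\alpha\beta}$ be the set of words of $\cD_{\alpha\beta}$ that have no short gap.

\begin{lemma}\label{exceptional}
The set $\cE_{\alpha\beta}$ consists of the following words, each listed once:
\begin{enumerate}
\item the twenty alternating words of lengths $1$ to $10$, and $h_{11}$;
\item $\ell\,11\,r$, for $\ell\in\cL_\alpha\setminus\{1\}$ and $r\in\cR_\beta$;
\item $11h_j$, for $5+\beta\le j\le9$;
\item if $\alpha=1$, the words $011h_j$ for $5+\beta\le j\le9$ and $111h_j$ for $2+\beta\le j\le9$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{ends}, a word of $\cE_{\alpha\beta}$ has at most two blocks. By Lemma~\ref{three}, a word with at most two blocks satisfies (D1) exactly when it contains neither $00$ nor $(10)^51$. The words with no block are thus those in (1). By Lemma~\ref{ends}, the words with two blocks are those in (2) for which $\ell$ contains $11$.

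It remains to test (D3) on the words $h_i^Rb_1h_j$ with $0\le i,j\le9$. If $b_1=11$ and $j\le4+\beta$, or if $|b_1|\ge3$ and $j\le1+\beta$, then (D3) holds for every $i$. This gives the rest of (2). If $b_1=11$ and $j\ge5+\beta$, then by (ii) it holds exactly when $i\le\alpha$. If $|b_1|\ge3$ and $j\ge2+\beta$, then by (i) it holds exactly when $\alpha=1$, $i=0$ and $b_1=111$. These are the words in (3) and (4).
\end{proof}

\begin{theorem}\label{structure}
For $\alpha,\beta\in\{0,1\}$,
\[
\cD_{\alpha\beta}=\cE_{\alpha\beta}\ \cup\bigcup_{\gamma,\delta\in\{0,1\}}
\cL_{\alpha\gamma}\,K(\cD_{\gamma\delta})\,\cR_{\beta\delta}.
\]
The five sets on the right are disjoint. Each word in one of the last four has a unique factorization $\ell K(w)r$ with $\ell\in\cL_{\alpha\gamma}$, $w\in\cD_{\gamma\delta}$ and $r\in\cR_{\beta\delta}$.
\end{theorem}
\begin{proof}
Suppose that $d\in\cD_{\alpha\beta}$ has a short gap. By Lemma~\ref{ends}, $d=\ell K(w)r$ with $\ell\in\cL_{\alpha\gamma}$ and $r\in\cR_{\beta\delta}$ for some $\gamma$, $\delta$. The short gap forces $w\neq\epsilon$, and then $w\in\cD_{\gamma\delta}$ by Lemma~\ref{key}. Conversely, every such product has a short gap, satisfies (D1) by Lemma~\ref{key}, and satisfies (D3) by Lemma~\ref{ends}.

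The factor $K(w)$ starts two letters before the first short gap of $d$ and ends two letters after the last. Hence $d$ determines $\ell$, $w$ and $r$, and these determine $\gamma$ and $\delta$.
\end{proof}

\section{Exact enumeration}

Give a word $d$ the weight $X^{|d|_0}Y^{|d|_1}$, and give a set of words the sum of the weights of its elements. The sets $\{h_i,\dots,h_j\}$ and $11\{h_5,h_7\}$ have weights
\[
H_{i,j}=\sum_{m=i}^{j}X^{\lceil m/2\rceil}Y^{\lfloor m/2\rfloor}
\qquad\text{and}\qquad U=X^3Y^4+X^4Y^5.
\]
Define $2\times2$ matrices $L$, $R$ and $E$, with rows and columns indexed by $0$ and $1$, by
\[
L=Y^2\begin{pmatrix}H_{2,9}+U&1+X\\ H_{2,9}+(1+X+Y)U&1+X+Y\end{pmatrix},\qquad
R=\begin{pmatrix}H_{2,4}&\dfrac{1+X}{1-Y}\\[3mm] H_{2,5}&\dfrac{1+X+XY^2}{1-Y}\end{pmatrix},
\]
\begin{align*}
E_{\alpha\beta}={}&(X+Y+2XY)\sum_{i=0}^4(XY)^i+X^6Y^5\\
&+Y^2\bigl(H_{0,9}+(1+\alpha X+\alpha Y)U\bigr)(R_{\beta0}+R_{\beta1})\\
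&+(1+\alpha X)Y^2H_{5+\beta,9}+\alpha Y^3H_{2+\beta,9}.
\end{align*}
Let $F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci numbers, and put $A_j=F_{3j+1}$ and $B_j=F_{3j+2}$. Write $L^{(j)}$, $R^{(j)}$, $E^{(j)}$ for the three matrices evaluated at $(X,Y)=(q^{A_j},q^{B_j})$. Let $\mathbf e$ be the row vector $(1,0)$.

\begin{theorem}\label{exact}
We have
\[
\sum_{n\ge0}a_nq^n=1+2q+2q\sum_{m\ge0}
\bigl(\mathbf eL^{(0)}\cdots L^{(m-1)}\bigr)\,E^{(m)}\,
\bigl(\mathbf eR^{(0)}\cdots R^{(m-1)}\bigr)^{T}.
\]
\end{theorem}
\begin{proof}
The sets $\cL_{\alpha\gamma}$ and $\cR_{\beta\delta}$ have weights $Y^{-2}L_{\alpha\gamma}$ and $R_{\beta\delta}$. By Lemma~\ref{exceptional}, $\cE_{\alpha\beta}$ has weight $E_{\alpha\beta}$. The word $K(w)$ has weight $Y^2(XY^2)^{|w|_0}(X^2Y^3)^{|w|_1}$. If $G_{\alpha\beta}$ is the weight of $\cD_{\alpha\beta}$, then Theorem~\ref{structure} says that
\[
G(X,Y)=E(X,Y)+L(X,Y)\,G(XY^2,X^2Y^3)\,R(X,Y)^T.
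\]
Now $A_0=B_0=1$, $A_{j+1}=A_j+2B_j$ and $B_{j+1}=2A_j+3B_j$. Iterate the equation, starting from $X=Y=q$. Since $Y^2$ divides $L$, the remainder tends to $0$ as a formal power series. Finally, $\sum_n a_nq^n=1+2q+2qG_{00}(q,q)$.
\end{proof}

As a check, the formula gives
\[
2,\ 4,\ 6,\ 10,\ 16,\ 24,\ 34,\ 48,\ 62,\ 80,\ 100,\ 124,\ 148,\ 178,\ 210,\ 244
\]
for $a_1,\dots,a_{16}$, and it gives $a_{64}=22924$. These values agree with the table in \cite{CR}.

\section{Estimates for the generating function}

Let $f_m(s)$ be the $m$th term of the sum over $m$ in Theorem~\ref{exact}, evaluated at $q=e^{-s}$, and define
\[
f(s)=\sum_{m\ge0}f_m(s)=\frac12\sum_{n\ge2}a_ne^{-(n-1)s}.
\]
The behaviour of $f$ near $0$ is governed by the values of $L$ and of $(1-Y)R$ at $X=Y=1$. These are
\[
M=\begin{pmatrix}10&2\\14&3\end{pmatrix}\qquad\text{and}\qquad
N=\begin{pmatrix}0&2\\0&3\end{pmatrix}.
\]
The eigenvalues of $M$ are $\lambda$ and $2/\lambda$, and those of $N$ are $3$ and $0$. We therefore compare $f(s)$ with
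\[
Z_J(s)=\prod_{j=0}^{J-1}\frac{3\lambda}{B_js}.
\]
Put $a=\varphi/\sqrt5$ and $b=\varphi^2/\sqrt5$. By Binet's formula,
\[
A_j=a\rho^j+O(\rho^{-j}),\qquad B_j=b\rho^j+O(\rho^{-j}),
\]
so the product $c_0=\prod_{j\ge0}B_j/(b\rho^j)$ converges to a positive number.

In this section $s=t+i\theta$ with $t>0$, and $J$ is a large integer such that $\rho^Jt$ lies in a fixed compact subset of $(0,\infty)$. Implied constants may depend on that subset.

\begin{lemma}\label{bounds}
The following estimates hold.
\begin{enumerate}
\item $|f_m(s)|=O\bigl(\lambda^{-|m-J|}Z_J(t)\bigr)$, uniformly in $m$ and $\theta$.
\item $|f(s)|=O\bigl(Z_J(t)/(1+J\theta^2/(8t^2))\bigr)$ for $|\theta|\le\sqrt t$.
\item $\int_{\sqrt t\le|\theta|\le\pi}|f(s)|\,d\theta=O\bigl(Z_J(t)\,t^{3/2}\ln(1/t)\bigr)$.
\end{enumerate}
In particular, both series for $f(s)$ converge absolutely when $t>0$.
\end{lemma}
\begin{proof}
Use the maximum row sum norm, and put $r_j=4+3/|1-e^{-B_js}|$. Then $\|R^{(j)}\|\le r_j$ and $\|E^{(j)}\|=O(r_j)$. The entries of $L^{(j)}$ are bounded in modulus by those of $e^{-2B_jt}M$, and $\|M^m\|=O(\lambda^m)$. Hence
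\[
|f_m(s)|=O\Bigl(\lambda^m\,r_0\cdots r_m\prod_{j<m}e^{-2B_jt}\Bigr).
\]
For $m<J$ this is $O(\lambda^mr_0\cdots r_{J-1})$. For $j\ge J$, the number $B_jt$ is at least a positive constant times $\rho^{j-J}$. So $r_j=O(1)$ for these $j$, while $e^{-2B_jt}$ decays doubly exponentially in $j-J$. For all $m$, therefore,
\[
|f_m(s)|=O\bigl(\lambda^{-|m-J|}\lambda^Jr_0\cdots r_{J-1}\bigr)
=O\Bigl(\lambda^{-|m-J|}Z_J(t)\prod_{j<J}\tau_j\Bigr),
\]
where
\[
\tau_j=\frac{B_jt\,r_j}{3}=\frac{B_jt}{|1-e^{-B_js}|}+\frac43B_jt .
\]
Since $|1-e^{-B_js}|\ge1-e^{-B_jt}$ and $y/(1-e^{-y})\le1+y$ for $y>0$, we have $\tau_j\le1+3B_jt$. Also $\sum_{j<J}B_jt=O(1)$. Thus the product of any subset of $\tau_0,\dots,\tau_{J-1}$ is $O(1)$, which proves (1). Absolute convergence follows, because each $f_m$ is a power series in $e^{-s}$ with non-negative coefficients.

Suppose that $|\theta|\le\sqrt t$. Then $\sum_{j\le J/4}B_j|s|=O(t^{1/4})$, and for $j\le J/4$ we have $\tau_j=(t/|s|)(1+O(B_j|s|))$. Thus
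\[
\prod_{j<J}\tau_j=O\bigl((t/|s|)^{J/4}\bigr)=O\bigl((1+\theta^2/t^2)^{-J/8}\bigr).
\]
Bernoulli's inequality now gives (2).

For (3), note that $|1-e^{-s}|$ is at least a positive constant times $t+\operatorname{dist}(\theta,2\pi\mathbb Z)$. Since $B_0=1$, this gives $\tau_0=O(\sqrt t)$ for $\sqrt t\le|\theta|\le\pi$. The same inequality applied to $B_1s=5s$ gives $\int_{-\pi}^{\pi}\tau_1\,d\theta=O(t\ln(1/t))$. The product of the remaining $\tau_j$ is $O(1)$.
\end{proof}

To find the limit of $f/Z_J$, we need a fact about products of matrices.

\begin{lemma}\label{products}
Let $P$ be $M/\lambda$ or $N/3$. Suppose that matrices $P_{k,j}$, for $1\le j\le k$, satisfy $\|P_{k,j}-P\|=O(\rho^{-j})$ uniformly in $k$, and that $P_{k,j}\to P_j$ as $k\to\infty$ for each $j$. Then $P_{k,k}\cdots P_{k,2}P_{k,1}$ converges as $k\to\infty$, to a limit that depends only on $P$ and the $P_j$.
\end{lemma}
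\begin{proof}
The matrix $P$ is diagonalizable, with one eigenvalue equal to $1$ and the other in $[0,1)$. So its powers tend to a limit $P^\infty$, and there is a submultiplicative norm in which $P$ has norm $1$. All subproducts of the given product are then bounded in norm by $\prod_{j\ge1}(1+O(\rho^{-j}))=O(1)$.

Fix $I$. Replacing the factors with $j>I$ by $P$, one at a time, changes the product by $O(\rho^{-I})$, uniformly in $k$. The new product tends to $P^\infty P_I\cdots P_1$. Thus the original products form a Cauchy sequence, with limit $\lim_{I\to\infty}P^\infty P_I\cdots P_1$.
\end{proof}

For $\zeta>0$, define
\[
\hat L(\zeta)=\frac1\lambda L(e^{-a\zeta},e^{-b\zeta}),\qquad
\hat R(\zeta)=\frac{b\zeta}{3}R(e^{-a\zeta},e^{-b\zeta}).
\]
As $\zeta\to0$, these matrices are $M/\lambda+O(\zeta)$ and $N/3+O(\zeta)$. By Lemma~\ref{products}, the row vectors
\[
\mathbf u(\zeta)=\lim_{k\to\infty}\mathbf e\,\hat L(\rho^{-k}\zeta)\cdots\hat L(\rho^{-1}\zeta),\qquad
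\mathbf v(\zeta)=\lim_{k\to\infty}\mathbf e\,\hat R(\rho^{-k}\zeta)\cdots\hat R(\rho^{-1}\zeta)
\]
exist. Let
\[
V(\zeta)=\mathbf u(\zeta)\,E(e^{-a\zeta},e^{-b\zeta})\,\mathbf v(\zeta)^T,\qquad
W(\zeta)=\sum_{m\in\mathbb Z}\Bigl(\frac{3\lambda}{b\zeta}\Bigr)^m\rho^{-m(m-1)/2}\,V(\rho^m\zeta).
\]

\begin{lemma}\label{limit}
The function $W$ is finite, positive and continuous on $(0,\infty)$. Fix $\xi\in\mathbb R$, let $J\to\infty$ and $\rho^Jt\to\zeta>0$, and put $s=t(1+i\xi/\sqrt J)$. Then $f(s)/Z_J(s)\to W(\zeta)$.
\end{lemma}
\begin{proof}
Fix $m\in\mathbb Z$ and let $k=J+m$. Then
\[
\frac{f_k(s)}{Z_k(s)}=\Bigl(\mathbf e\prod_{j=0}^{k-1}\frac{L^{(j)}}{\lambda}\Bigr)E^{(k)}
\Bigl(\mathbf e\prod_{j=0}^{k-1}\frac{B_js\,R^{(j)}}{3}\Bigr)^T .
\]
For $0\le j\le k$, the numbers $A_{k-j}s$ and $B_{k-j}s$ are $O(\rho^{-j})$, and their arguments lie in $[-\pi/4,\pi/4]$ once $J\ge\xi^2$. For fixed $j$ they tend to $a\rho^{m-j}\zeta$ and $b\rho^{m-j}\zeta$. So the $j$th factors from the right in the two products are $M/\lambda+O(\rho^{-j})$ and $N/3+O(\rho^{-j})$, and they tend to $\hat L(\rho^{m-j}\zeta)$ and $\hat R(\rho^{m-j}\zeta)$. By Lemma~\ref{products} and the definition of $Z_J$,
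\[
\frac{f_{J+m}(s)}{Z_{J+m}(s)}\to V(\rho^m\zeta),\qquad
\frac{Z_{J+m}(s)}{Z_J(s)}\to\Bigl(\frac{3\lambda}{b\zeta}\Bigr)^m\rho^{-m(m-1)/2}.
\]
Moreover, $|Z_J(t)/Z_J(s)|=(1+\xi^2/J)^{J/2}\le e^{\xi^2/2}$. By Lemma~\ref{bounds}(1), it follows that $f_{J+m}(s)/Z_J(s)=O(\lambda^{-|m|})$ uniformly in $J$ and $m\ge-J$. Dominated convergence shows that the series $W(\zeta)$ converges and is the limit of $f(s)/Z_J(s)$.

For continuity, let $\zeta_k\to\zeta$. By the case $\xi=0$, we can choose $J_k\to\infty$ so that $t_k=\rho^{-J_k}\zeta_k$ satisfies $|f(t_k)/Z_{J_k}(t_k)-W(\zeta_k)|<1/k$. By the same case, $f(t_k)/Z_{J_k}(t_k)\to W(\zeta)$. Hence $W(\zeta_k)\to W(\zeta)$.

For positivity, observe that there is a constant $C$ such that $\hat L(\zeta)\ge e^{-C\zeta}M/\lambda$ and $\hat R(\zeta)\ge e^{-C\zeta}N/3$ entrywise, for all $\zeta>0$. Since $\sum_j\rho^{-j}$ converges, $\mathbf u(\zeta)$ is bounded below by a positive multiple of the positive vector $\lim_k\mathbf e(M/\lambda)^k$. Similarly, $\mathbf v(\zeta)$ is bounded below by a positive multiple of $(0,1)$. All entries of $E(e^{-a\zeta},e^{-b\zeta})$ are positive, so $V>0$ and $W>0$.
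\end{proof}

\section{Asymptotic growth rate}

Define
\begin{equation}\label{Omega}
\Omega(\nu)=\frac1{c_0}\sqrt{\frac2\pi}\ \sum_{m\in\mathbb Z}
\rho^{-(m-\nu)^2/2+(\eta+1)(m-\nu)}\,V(\rho^{m-\nu}).
\end{equation}

\begin{theorem}\label{asymptotic}
The function $\Omega$ is positive and continuous, and has period $1$. As $n\to\infty$, with $\nu=\log_\rho(n/\log_\rho n)$,
\[
a_n\sim\Omega(\nu)\,\frac{n^{1/\ln\rho}\,\rho^{\nu^2/2+\eta\nu}}{\sqrt\nu}.
\]
\end{theorem}
\begin{proof}
Periodicity is clear from \eqref{Omega}. The definition of $\eta$ says that $3\lambda/b=\rho^{\eta+1/2}$. Comparing the two series term by term, we get
\begin{equation}\label{WOmega}
W(\rho^{-y})=c_0\sqrt{\pi/2}\;\rho^{y^2/2+(\eta+1)y}\,\Omega(y)
\end{equation}
for all real $y$. So $\Omega$ is positive and continuous, by Lemma~\ref{limit}.

Choose $t=\rho^{-\nu}=(\log_\rho n)/n$ and $J=\lfloor\nu\rfloor$. Then
\[
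\rho^Jt\in[\rho^{-1},1],\qquad e^{nt}=n^{1/\ln\rho},\qquad (n-1)t=J+O(\ln J).
\]
Cauchy's formula gives
\[
a_n=\frac{e^{(n-1)t}}{\pi}\int_{-\pi}^{\pi}f(t+i\theta)e^{i(n-1)\theta}\,d\theta .
\]
By Lemma~\ref{bounds}(3), the range $|\theta|\ge\sqrt t$ contributes $o(Z_J(t)\,t/\sqrt J)$ to the integral. In the remaining range, substitute $\theta=t\xi/\sqrt J$ and write $s=t(1+i\xi/\sqrt J)$. That range contributes
\[
\frac{Z_J(t)\,t}{\sqrt J}\int_{|\xi|\le\sqrt{J/t}}
\frac{f(s)}{Z_J(s)}\Bigl(1+\frac{i\xi}{\sqrt J}\Bigr)^{-J}e^{i\xi(n-1)t/\sqrt J}\,d\xi .
\]
By Lemma~\ref{bounds}(2), the integrand is $O(1/(1+\xi^2/8))$.

Let $n\to\infty$ along any sequence for which $\rho^Jt$ has a limit $\zeta$. For fixed $\xi$ we have $(1+i\xi/\sqrt J)^{-J}=\exp(-i\xi\sqrt J-\xi^2/2+o(1))$ and $(n-1)t/\sqrt J=\sqrt J+o(1)$. By Lemma~\ref{limit}, the integrand tends to $W(\zeta)e^{-\xi^2/2}$. By dominated convergence, the integral tends to $\sqrt{2\pi}\,W(\zeta)$. Every sequence of integers tending to infinity has a subsequence of this kind, and $W$ is positive and continuous. Therefore, as $n\to\infty$ without restriction,
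\begin{equation}\label{saddle}
a_n\sim\sqrt{\frac2\pi}\;\frac{n^{1/\ln\rho}\,\rho^{-\nu}}{\sqrt\nu}\,Z_J(t)\,W(\rho^Jt).
\end{equation}

Finally, put $y=\nu-J$. Since $B_0\cdots B_{J-1}\sim c_0b^J\rho^{J(J-1)/2}$, we have
\[
Z_J(t)\sim c_0^{-1}\rho^{(\eta+1/2)J+J\nu-J(J-1)/2}=c_0^{-1}\rho^{(\eta+1)J+\nu^2/2-y^2/2}.
\]
Also $\rho^Jt=\rho^{-y}$ and $\Omega(y)=\Omega(\nu)$. By \eqref{WOmega},
\[
Z_J(t)\,W(\rho^Jt)\sim\sqrt{\pi/2}\;\rho^{\nu^2/2+(\eta+1)\nu}\,\Omega(\nu).
\]
Substituting this into \eqref{saddle} completes the proof.
\end{proof}

\section{Repetitions in words avoiding $xxx^R$}

The {\bf critical exponent} of an infinite word is the supremum of $|y|/p$ over its non-empty factors $y$ and their periods $p$. Du et al.\ also asked about the number of words that avoid both $xxx^R$ and $(2+\varphi)$-powers. Part (1) of the next theorem shows that this number is polynomially bounded, and part (2) is their Conjecture~46 \cite{DMSS}. Only the necessary direction of Theorem~\ref{structure} is used here.

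\begin{theorem}\label{powers}\leavevmode
\begin{enumerate}
\item For each integer $k\ge2$, the number of binary words of length $n$ that avoid both $xxx^R$ and $k$th powers is bounded by a polynomial in $n$.
\item Every infinite binary word that avoids $xxx^R$ has critical exponent at least $2+\varphi$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the fact that if $\Delta(y)$ is a prefix of $vvv\cdots$ and $|v|_1$ is even, then $y$ has period $|v|$.

Let $z$ have length $n\ge2$ and avoid $xxx^R$ and $k$th powers. Repeated use of Theorem~\ref{structure} gives words $d_0=\Delta(z),d_1,\dots,d_m$, where $d_j=\ell_jK(d_{j+1})r_j$ for $j<m$ and $d_m$ lies in some $\cE_{\alpha\beta}$. No $d_j$ contains $1^{2k}$. Otherwise $d_0$ would contain $\sigma^j(11)^k$, and $z$ would contain a $k$th power. So the $\ell_j$, the $r_j$ and $d_m$ all lie in a finite set that depends only on $k$. As $|d_j|\ge3|d_{j+1}|$, we have $m\le\log_3n$, and (1) follows.

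For (2), we may assume that the infinite word avoids $k$th powers for some $k$. Let $z$ be its prefix of length $n$. Since $|d_j|\le5|d_{j+1}|+O(1)$, we have $m\to\infty$ as $n\to\infty$. Put $\Psi(w)=10K(w)01$, and call an occurrence \emph{interior} if it is neither a prefix nor a suffix. An interior occurrence of $w$ in $d_{j+1}$ gives an interior occurrence of $\Psi(w)$ in $d_j$. The word $d_{m-1}$ has an interior $0$, so $d_0$ contains $\Psi^{m-1}(0)$.

We have $\Psi(w)=\psi(w)101101$, where $\psi$ is the morphism $0\mapsto101$, $1\mapsto10110$. Hence $\Psi^j(w)=\psi^j(w)\Psi^j(\epsilon)$. By induction,
\[
|\psi^j(0)|=A_j,\qquad|\psi^j(1)|=B_j,\qquad|\Psi^j(\epsilon)|=A_j+B_j-2,
\]
and $|\psi^j(0)|_1$ is even. Both $\Psi(0)$ and $\Psi(1)$ begin with $101101$, so $\Psi$ preserves the prefix relation. Thus $\Psi^j(\epsilon)$ is a prefix of $\Psi^j(0)=\psi^j(0)\Psi^j(\epsilon)$, which means that $\Psi^j(0)$ is a prefix of $\psi^j(0)\psi^j(0)\cdots$.

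Taking $j=m-1$, we find a factor of $z$ of length $2A_j+B_j-1$ with period $A_j$. The ratio of these two numbers tends to $2+\varphi$ as $j\to\infty$.
\end{proof}

\end{document}
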